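\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{known}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\osum}{\mathop{{\sum}'}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{A sharp angle criterion for property (T) for groups acting on simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} Attach to each vertex of a $2$-dimensional simplicial complex the angle $\arccos(1-\lambda)$, where $\lambda$ is the spectral gap of its link. We prove that if the angles of every triangle add up to more than $\pi$, then every unimodular group acting properly and cocompactly has property (T). No colouring or homogeneity of the complex is assumed. The criterion is sharp along the whole family of non-obtuse Euclidean triangles, and it extends to actions on CAT(0) spaces. Its direct analogue is false in every dimension $n\geq3$, where we prove a weighted substitute.

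\section{Introduction}
There are two families of local criteria for property (T), which we recall first. All complexes below are connected, pure and locally finite, and their links of positive dimension are connected. An action is called \emph{geometric} if it is simplicial and cocompact, the stabilizers of simplices are compact and open, and the group is locally compact and unimodular.

\subsection{Criteria in terms of Laplacian eigenvalues}
Let $\Gamma$ act geometrically on a $2$-dimensional complex $X$, and let $\lambda_v$ be the smallest positive eigenvalue of the normalized Laplacian of the link $X_v$. Building on Garland's work \cite{G}, Ballmann and \'Swi\c{a}tkowski \cite{BS} and \.Zuk \cite{Z} obtained property (T) when $\lambda_v>\frac12$ for all $v$. In \cite{Z} it suffices that $\lambda_u+\lambda_v>1$ for every edge $uv$. Non-discrete groups were treated in \cite{DJ1}. Oppenheim passed from edges to triangles:

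\begin{known}[{\cite[Theorem 1]{O1}}]
Let $X$ be contractible and put $S_{uv}=\lambda_u+\lambda_v-1$. Then $\Gamma$ has property (T), provided that each triangle $uvw$ satisfies
\begin{equation}\label{old}
\lambda_u+\lambda_v+\lambda_w>\tfrac32,\qquad S_{uv}S_{uw}+S_{uv}S_{vw}+S_{uw}S_{vw}>0 .
\end{equation}
\end{known}

\subsection{Criteria in terms of angles}
The second family originates with Dymara and Januszkiewicz \cite{DJ2} and was sharpened by Ershov and Jaikin-Zapirain \cite{EJ} and by Kassabov \cite{K}. Suppose that $X$ is $n$-dimensional and \emph{partite}, that is, its vertices are properly coloured by $0,\dots,n$. Let $\mu_{ij}$ be the maximum of $1-\lambda_\tau$ over all $(n-2)$-simplices $\tau$ missing the colours $i$ and $j$, where $\lambda_\tau$ is the spectral gap of the link of $\tau$.

\begin{known}[{\cite[Section 3]{O3}}]
If the matrix with diagonal entries $1$ and off-diagonal entries $-\mu_{ij}$ is positive definite, then a group acting geometrically on $X$ has property (T).
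\end{known}

For chamber-transitive actions, this condition is used in \cite{GO} to prove vanishing of higher cohomology. When $n=2$ it says that $\sum_{i<j}\arccos\mu_{ij}>\pi$. Numerically this is better than \eqref{old}. However, it needs a colouring, and it uses the worst link of each colour even if these three links never occur in a common triangle. The triangle-by-triangle version in \cite[Theorem 2]{O1} replaces $1-\lambda_v$ by a ``reduced cosine'' of the link, which is usually equal to $1$ when the action is free (see Section \ref{newexample}).

\subsection{New criteria}
We show that the angle condition can be checked triangle by triangle, on any complex, using the eigenvalues themselves. Put
\[
\theta_v=\arccos(1-\lambda_v)\in(0,\pi].
\]
For instance, $\theta_v=2\pi/d$ if $X_v$ is a cycle of length $d$.

\begin{main}\label{A}
Let $\Gamma$ act geometrically on a $2$-dimensional complex $X$. If
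\[
\theta_u+\theta_v+\theta_w>\pi
\]
for every triangle $uvw$ of $X$, then $\Gamma$ has property (T).
\end{main}

In dimension $2$ this contains both theorems quoted above (Section \ref{comparison}). To compare numbers, let $\lambda_u=1$ and $\lambda_v=\frac12$. \.Zuk's condition asks for $\lambda_w>0.5$, condition \eqref{old} for $\lambda_w>0.309\ldots$, and Theorem \ref{A} for $\lambda_w>0.133\ldots$. A version for actions of finite covolume is given in Theorem \ref{angle}. The next result shows that the condition is optimal.

\begin{main}\label{B}
Let $\alpha_0,\alpha_1,\alpha_2\in(0,\frac\pi2]$ have sum $\pi$, and let $\varepsilon>0$. There are angles $\theta_i$ with $|\theta_i-\alpha_i|<\varepsilon$ and $\theta_0+\theta_1+\theta_2=\pi$, and a contractible partite $2$-dimensional complex $X$, such that:
\begin{itemize}
\item $\theta_v=\theta_i$ for every vertex $v$ of colour $i$;
\item a discrete group which maps onto $\Z$ acts freely and cocompactly on $X$.
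\end{itemize}
\end{main}

Thus three lower bounds $\beta_0,\beta_1,\beta_2\in(0,\frac\pi2)$ on the angles of each triangle imply property (T) if their sum exceeds $\pi$, and do not imply it if their sum is less than $\pi$. We make no claim of optimality for obtuse angles, which occur only when the link is a complete graph.

The criterion also holds for nonlinear targets. For a complete CAT(0) space $Y$, let $\lambda_v(Y)$ be Wang's nonlinear spectral gap of $X_v$, recalled in Section \ref{cat}. It equals $\lambda_v$ if $Y$ is a Hilbert space or a Hadamard manifold of positive dimension.

\begin{main}\label{C}
Let $\Gamma$ act geometrically on a $2$-dimensional complex $X$, and let $Y$ be a complete CAT(0) space. If the three angles $\arccos(1-\lambda_v(Y))$ of every triangle add up to more than $\pi$, then every continuous isometric action of $\Gamma$ on $Y$ has a fixed point.
\end{main}

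The case in which $\lambda_v(Y)>\frac12$ for all $v$ is due to Wang \cite{W} and Izeki and Nayatani \cite{IN}. Angles between subgroups were applied to Hadamard manifolds by Lavy \cite{L}.

One would like Theorem \ref{A} to hold in all dimensions. For a simplex $\gamma=(v_0,v_1,\dots)$, write $\gamma_i$ for the face omitting $v_i$, and $\gamma_{ij}$ for the face omitting $v_i$ and $v_j$. The \emph{cosine matrix} of a top-dimensional simplex $\gamma$ has diagonal entries $1$ and off-diagonal entries $-(1-\lambda_{\gamma_{ij}})$. The natural guess is that positive definiteness of all these matrices suffices. It does not.

\begin{main}\label{D}
For every $n\geq3$ there is a triangulated $n$-manifold $X$ with a free cocompact action of $\Z$ such that the cosine matrix of every $n$-simplex is positive definite. For the trivial representation $\rho$, both $L^2H^1(X,\rho)$ and $L^2H^{n-1}(X,\rho)$ are non-zero.
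\end{main}

What does generalize is the following statement. In it, $\lambda_\tau$ is the normalized spectral gap of the weighted $1$-skeleton of the link of $\tau$ (Section \ref{localization}).

\begin{main}\label{E}
Let $\Gamma$ act geometrically on an $n$-dimensional complex $X$, let $1\leq k\leq n-1$, and let $c$ be a positive invariant function on the $(k-1)$-simplices. For a $(k+1)$-simplex $\gamma$, define the symmetric matrix $B_\gamma$ by
\[
(B_\gamma)_{ij}=c(\gamma_{ij})\quad(i\neq j),\qquad (B_\gamma)_{ii}=\sum_{j\neq i}c(\gamma_{ij})(1-\lambda_{\gamma_{ij}}).
\]
If the second largest eigenvalue of every $B_\gamma$ is negative, then $L^2H^k(X,\rho)=0$ for every unitary representation $\rho$. If in addition $k=1$ or $k=n-1$, then $\Gamma$ has property (T).
\end{main}

Already $c\equiv1$ improves on the higher-degree criterion of \cite{O1}, and another choice of $c$ recovers the partite criterion stated above. We do not claim that Theorem \ref{E} is optimal for $k\geq2$.

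The proofs use Garland's localization. Its weighted versions in \cite{W,O2} put weights on the top simplices, which changes the spectra of the links. We keep the links as they are. Instead we multiply the spectral inequality of $X_\tau$ by $c(\tau)$, and apply it to a cocycle divided by a length function $\ell$. For Theorem \ref{A} the choices are
\[
c(v)=\frac1{\sin\theta_v},\qquad \ell(uv)=\cot\frac{\theta_u}2+\cot\frac{\theta_v}2 .
\]
These are the edge lengths of a circle packing metric, in Thurston's sense, with radii $\cot(\theta_v/2)$. Quadratic forms with one positive eigenvalue are familiar from the Alexandrov--Fenchel inequality, and were applied to spectra of links in \cite{LLO}.

\medskip
\noindent\textbf{Structure of the paper.} Section 2 fixes the framework. Theorems \ref{A} and \ref{E} are proved in Section 3, and Theorem \ref{C} in Section 4. Section 5 consists of examples: those proving Theorems \ref{B} and \ref{D}, and an action which satisfies Theorem \ref{A} but none of the earlier criteria above.

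\section{Framework}
We use the setting of \cite{BS,DJ1} with a different normalization. The complex $X$ has dimension $n\geq2$ and satisfies the conventions of the introduction. The locally compact unimodular group $\Gamma$ acts simplicially with compact open stabilizers, but not necessarily cocompactly.

Let $\rho$ be a continuous unitary representation on a Hilbert space $H$. We regard $H$ as a real Hilbert space, with norm $|\cdot|$. A real quadratic form on $\R^N$ extends to $H^N$ by replacing products with inner products. Inequalities between such forms under real linear constraints remain true on $H^N$, as one sees by expanding in an orthonormal basis.

\subsection{General setting}
Let $X(k)$ be the set of unordered $k$-simplices. Put $m=1$ on $X(n)$, and for $\sigma\in X(k)$ with $k<n$ put
\[
m(\sigma)=\sum_{\gamma\in X(k+1),\ \gamma\supset\sigma}m(\gamma).
\]
Let $|\Gamma_\sigma|$ be the Haar measure of the setwise stabilizer of $\sigma$. For an invariant function $h$, we write $\osum_\sigma h(\sigma)$ for the sum of $h(\sigma)/|\Gamma_\sigma|$ over representatives of the orbits. If $j<k$ and $h$ is an invariant function of pairs, then
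\begin{equation}\label{switch}
\osum_{\tau\in X(j)}\ \sum_{\gamma\in X(k),\,\gamma\supset\tau}h(\tau,\gamma)=\osum_{\gamma\in X(k)}\ \sum_{\tau\in X(j),\,\tau\subset\gamma}h(\tau,\gamma)
\end{equation}
whenever either side converges absolutely (cf.\ \cite[Lemma 1.3]{BS}, \cite[Lemma 3.3]{DJ1}). Indeed, by unimodularity both sides equal the sum of $h(\tau,\gamma)/|\Gamma_\tau\cap\Gamma_\gamma|$ over the orbits of pairs. The action has \emph{finite covolume} if $\osum_{v\in X(0)}m(v)<\infty$. By \eqref{switch} the corresponding sum is then finite in every dimension.

\subsection{$L^2$-cohomology}
Let $L^k(X,\rho)$ be the Hilbert space of alternating equivariant $H$-valued functions $\phi$ on ordered $k$-simplices with
\[
\|\phi\|^2=\osum_{\sigma\in X(k)}m(\sigma)|\phi(\sigma)|^2<\infty .
\]
The differential $d\phi(\gamma)=\sum_i(-1)^i\phi(\gamma_i)$ is bounded. By \eqref{switch} its adjoint is
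\[
\delta\phi(\tau)=\frac1{m(\tau)}\sum_{a}m(a\tau)\phi(a\tau),
\]
where $a$ runs over the vertices of the link $X_\tau$. The unreduced cohomology of this complex is denoted by $L^2H^k(X,\rho)$.

\subsection{Localization}\label{localization}
Let $\tau\in X(k-1)$ with $1\leq k\leq n-1$. Give each edge $ab$ of $X_\tau$ the weight $m(ab\tau)$. Then a vertex $a$ has weighted degree $m(a\tau)$, and these degrees add up to $m(\tau)$. Let $M_\tau$ be the random walk operator of this graph, and let $\lambda_\tau\in(0,2]$ be the smallest positive eigenvalue of $I-M_\tau$. The eigenvalue used in \cite{BS,O1} is $(n-k)\lambda_\tau$.

Let $\psi$ be an $H$-valued function on the vertices of $X_\tau$, with weighted mean $\bar\psi$. If $\mu\geq1-\lambda_\tau$, then
\begin{equation}\label{link}
\sum_{ab\in X_\tau(1)}m(ab\tau)\Big(\mu\big(|\psi(a)|^2+|\psi(b)|^2\big)-2\langle\psi(a),\psi(b)\rangle\Big)\geq-(1-\mu)\,m(\tau)|\bar\psi|^2 .
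\end{equation}
Indeed, the left side is the quadratic form of $\mu I-M_\tau$. This operator equals $\mu-1$ on constants and is non-negative on their orthogonal complement.

\subsection{From cohomology to property (T)}
\begin{lemma}\label{almost}
Let $(\xi_\alpha)$ be a net of unit vectors with $|\rho(g)\xi_\alpha-\xi_\alpha|\to0$ uniformly on compact sets. For every $j$ there are equivariant maps $f_\alpha:X(j)\to H$ with $|f_\alpha|\leq1$ and $|f_\alpha(\sigma)-\xi_\alpha|\to0$ for each $\sigma$.
\end{lemma}
\begin{proof}
For an orbit representative $\sigma$ and $g\in\Gamma$, let $f_\alpha(g\sigma)$ be the average of $\rho(h)\xi_\alpha$ over $h\in g\Gamma_\sigma$.
\end{proof}

\begin{corollary}\label{toT}
If the action has finite covolume and $L^2H^1(X,\rho)=0$ for every $\rho$, then $\Gamma$ has property (T).
\end{corollary}
\begin{proof}
Let $\rho$ have no non-zero invariant vector. Since $X$ is connected, $d$ is injective on $L^0(X,\rho)$. Its image is the closed space of $1$-cocycles, so $d$ is bounded below. If $\rho$ had almost invariant vectors, Lemma \ref{almost} and the summability of the weights would give $\|df_\alpha\|\to0$ and $\|f_\alpha\|^2\to\osum_v m(v)>0$, a contradiction.
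\end{proof}

\section{Criteria via weighted sums over links}
\subsection{Vanishing of $L^2$-cohomology}
Fix $1\leq k\leq n-1$.

\begin{definition}
Let $c>0$ and $\mu$ be invariant functions on $X(k-1)$ with $1-\lambda_\tau\leq\mu(\tau)<1$. For $\gamma=(v_0,\dots,v_{k+1})$ define a quadratic form on $\R^{k+2}$ by
\[
Q_\gamma(y)=\sum_{i<j}c(\gamma_{ij})\Big(2y_iy_j+\mu(\gamma_{ij})(y_i^2+y_j^2)\Big).
\]
\end{definition}
When $\mu(\tau)=1-\lambda_\tau$ for all $\tau$, the matrix of $Q_\gamma$ is $B_\gamma$.

\begin{theorem}\label{vanish}
Let $\ell$ be an invariant function on $X(k)$. Suppose that, for some $\varepsilon>0$, both $c$ and $\ell$ take values in $[\varepsilon,1/\varepsilon]$, and that for every $\gamma\in X(k+1)$
\begin{equation}\label{neg}
\sum_i\ell(\gamma_i)y_i=0\quad\Longrightarrow\quad Q_\gamma(y)\leq-\varepsilon\sum_iy_i^2 .
\end{equation}
Then $L^2H^k(X,\rho)=0$ for every $\rho$.
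\end{theorem}

\begin{proof}
Let $\phi\in L^k(X,\rho)$ satisfy $d\phi=0$, and put $\psi=\phi/\ell$. For $\gamma=(v_0,\dots,v_{k+1})$ let $y_i^\gamma=(-1)^i\psi(\gamma_i)$. Then $\sum_i\ell(\gamma_i)y_i^\gamma=d\phi(\gamma)=0$. By \eqref{neg} and \eqref{switch},
\[
\osum_\gamma m(\gamma)Q_\gamma(y^\gamma)\leq-\varepsilon\osum_\gamma m(\gamma)\sum_i|\psi(\gamma_i)|^2=-\varepsilon\|\psi\|^2 .
\]

Let $i<j$ and $\tau=\gamma_{ij}$. We have $\psi(v_i\tau)=(-1)^i\psi(\gamma_j)$ and $\psi(v_j\tau)=(-1)^{j-1}\psi(\gamma_i)$, so
\[
\langle\psi(v_i\tau),\psi(v_j\tau)\rangle=-\langle y_i^\gamma,y_j^\gamma\rangle .
\]
Apply \eqref{link} to the function $a\mapsto\psi(a\tau)$, whose mean is $\delta\psi(\tau)$. Multiply by $c(\tau)$ and sum over $\tau$ using \eqref{switch}. The sums converge absolutely because $c$ is bounded and $\|\psi\|<\infty$. We obtain
\[
\osum_\gamma m(\gamma)Q_\gamma(y^\gamma)\geq-2\osum_\tau c(\tau)m(\tau)|\delta\psi(\tau)|^2\geq-\frac2\varepsilon\|\delta\psi\|^2 .
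\]
Hence $\|\delta\psi\|^2\geq\frac12\varepsilon^2\|\psi\|^2$.

Equip the space of $k$-cocycles with the equivalent inner product $\langle\phi,\phi'/\ell\rangle$, and regard $d$ as an operator from $L^{k-1}(X,\rho)$ into this space. Its adjoint is $\phi\mapsto\delta(\phi/\ell)$, which we have shown to be bounded below. Therefore $d$ is onto.
\end{proof}

The function $\ell$ has to serve all the simplices $\gamma$ at once. This can be arranged because a row sum of the matrix of $Q_\gamma$ depends only on the face indexing that row.

\begin{lemma}\label{length}
Suppose that $\mu>-1$, and for $\sigma\in X(k)$ put
\begin{equation}\label{ell}
\ell(\sigma)=\sum_{\tau\in X(k-1),\ \tau\subset\sigma}c(\tau)(1+\mu(\tau)).
\end{equation}
If the second largest eigenvalue of $Q_\gamma$ is negative, then $Q_\gamma$ is negative definite on the hyperplane $\sum_i\ell(\gamma_i)y_i=0$.
\end{lemma}
\begin{proof}
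The matrix of $Q_\gamma$ sends $\mathbf 1=(1,\dots,1)$ to $(\ell(\gamma_i))_i$. So $Q_\gamma(\mathbf 1)>0$, and the hyperplane is the $Q_\gamma$-orthogonal complement of $\mathbf 1$. If it contained $y\neq0$ with $Q_\gamma(y)\geq0$, then $Q_\gamma$ would be non-negative on the plane spanned by $\mathbf 1$ and $y$. This contradicts the min-max principle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{E}, except for property (T) when $k=n-1$]
The hypothesis is an open condition on finitely many matrices. So we may take $\mu(\tau)$ slightly larger than $1-\lambda_\tau$, and in particular larger than $-1$, while keeping the second eigenvalue of every $Q_\gamma$ negative. By Lemma \ref{length} and cocompactness, Theorem \ref{vanish} applies. For $k=1$, property (T) follows from Corollary \ref{toT}.
\end{proof}

\subsection{The angle criterion}
Now let $k=1$. Let $\vartheta:X(0)\to(0,\pi)$ be invariant, with $\vartheta_v\leq\theta_v$, and put
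\begin{equation}\label{choice}
\mu(v)=\cos\vartheta_v,\qquad c(v)=\frac1{\sin\vartheta_v},\qquad r_v=\cot\frac{\vartheta_v}2,\qquad \ell(uv)=r_u+r_v .
\end{equation}
Then $c(1+\mu)=r$ and $c(1-\mu)=1/r$. In particular, $\ell$ agrees with \eqref{ell}.

\begin{lemma}\label{identity}
Let $\gamma=(v_0,v_1,v_2)$, $r_i=r_{v_i}$ and $R=r_0+r_1+r_2$. With indices modulo $3$,
\begin{equation}\label{key}
2Q_\gamma(y)=\frac1R\Big(\sum_i\ell(\gamma_i)y_i\Big)^2-\frac{R-r_0r_1r_2}{R}\sum_i\frac{(y_{i+1}-y_{i+2})^2}{r_i}.
\end{equation}
If $\vartheta_{v_0}+\vartheta_{v_1}+\vartheta_{v_2}>\pi$, then $Q_\gamma$ is negative definite on the plane $\sum_i\ell(\gamma_i)y_i=0$.
\end{lemma}

\begin{proof}
Put $z_i=y_{i+1}+y_{i+2}$. From the identity
\begin{equation}\label{pm}
2ab+\mu(a^2+b^2)=\tfrac{1+\mu}2(a+b)^2-\tfrac{1-\mu}2(a-b)^2
\end{equation}
we get
\[
2Q_\gamma(y)=\sum_ir_iz_i^2-\sum_i\frac{(y_{i+1}-y_{i+2})^2}{r_i}.
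\]
Lagrange's identity reads
\[
R\sum_ir_iz_i^2=\Big(\sum_ir_iz_i\Big)^2+\sum_ir_{i+1}r_{i+2}(z_{i+1}-z_{i+2})^2 .
\]
Here $\sum_ir_iz_i=\sum_i\ell(\gamma_i)y_i$ and $z_{i+1}-z_{i+2}=y_{i+2}-y_{i+1}$. This proves \eqref{key}.

By the addition formula for the cosine,
\[
R-r_0r_1r_2=-\frac{\cos\big(\frac12\sum_i\vartheta_{v_i}\big)}{\prod_i\sin(\vartheta_{v_i}/2)},
\]
which is positive when $\pi<\sum_i\vartheta_{v_i}<3\pi$. A non-zero vector in the plane is not constant, since $\ell>0$. So the right side of \eqref{key} is negative on such a vector.
\end{proof}

Theorem \ref{A} is the cocompact $2$-dimensional case of the next theorem.

\begin{theorem}\label{angle}
Let $n\geq2$ and $\varepsilon>0$. Suppose that $\theta_v\geq\varepsilon$ for every vertex and that $\theta_u+\theta_v+\theta_w\geq\pi+\varepsilon$ for every triangle. Then $L^2H^1(X,\rho)=0$ for every $\rho$. If the action has finite covolume, then $\Gamma$ has property (T).
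\end{theorem}
\begin{proof}
Choose $t<1$ with $t(\pi+\varepsilon)>\pi$, and use \eqref{choice} with $\vartheta_v=t\theta_v$. The angles of every triangle lie in the compact set of triples in $[t\varepsilon,t\pi]^3$ with sum at least $t(\pi+\varepsilon)$. Therefore $c$ and $\ell$ are bounded above and away from zero, and the negative definiteness in Lemma \ref{identity} is uniform. Apply Theorem \ref{vanish} and Corollary \ref{toT}.
\end{proof}

\subsection{Property (T) from one-dimensional links}
As in \cite{O3}, we now work with functions on top-dimensional simplices. The same forms $Q_\gamma$ appear.

\begin{proof}[End of the proof of Theorem \ref{E}]
Let $k=n-1$, and take $\mu$ and $\ell$ as in the first part of the proof. A form which is negative definite on the kernel of a linear functional becomes negative definite when a large multiple of the square of that functional is subtracted. So there are $C,\eta>0$ such that, for all $\gamma$ and $y$,
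\begin{equation}\label{finsler}
Q_\gamma(y)\leq C\Big(\sum_i\ell(\gamma_i)y_i\Big)^2-\eta\sum_i\ell(\gamma_i)y_i^2 .
\end{equation}

Consider the Hilbert space of equivariant maps $f:X(n)\to H$ with $\|f\|^2=\osum_\gamma m(\gamma)|f(\gamma)|^2$. For $\sigma\in X(n-1)$ let $f(\sigma)$ be the mean of $f(\gamma)$ over $\gamma\supset\sigma$. Put
\[
y(\sigma,\gamma)=f(\gamma)-f(\sigma),\qquad Df(\gamma)=\sum_i\ell(\gamma_i)\,y(\gamma_i,\gamma).
\]
We have $\sum_{\gamma\supset\sigma}m(\gamma)y(\sigma,\gamma)=0$. Together with \eqref{switch} this gives
\begin{equation}\label{energy}
\langle Df,f'\rangle=\osum_\gamma m(\gamma)\sum_i\ell(\gamma_i)\langle y(\gamma_i,\gamma),y'(\gamma_i,\gamma)\rangle,
\end{equation}
where $y'$ is formed from $f'$. So $D$ is a bounded positive self-adjoint operator.

Fix $\tau\in X(n-2)$. On the vertices of $X_\tau$, let $g$ be the function $a\mapsto f(a\tau)$ minus its weighted mean. For an edge $ab$ of $X_\tau$ write $y_{ab}=y(a\tau,ab\tau)$ and $y_{ba}=y(b\tau,ab\tau)$, so that $y_{ab}-y_{ba}=g(b)-g(a)$. In this paragraph, sums run over the edges of $X_\tau$, all of which have weight $1$. Set
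\[
U=\sum|y_{ab}-y_{ba}|^2,\qquad V=\sum|y_{ab}+y_{ba}|^2,\qquad W=\sum|g(a)+g(b)|^2 .
\]
Inequality \eqref{link} for $g$ says that $(1-\mu(\tau))W\leq(1+\mu(\tau))U$. For fixed $a$ the vectors $y_{ab}$ add up to zero, so $\sum\big(\langle y_{ab},g(a)\rangle+\langle y_{ba},g(b)\rangle\big)=0$. Equivalently,
\[
\sum\langle y_{ab}+y_{ba},\,g(a)+g(b)\rangle=U .
\]
Thus $U^2\leq VW$, and hence $(1-\mu(\tau))U\leq(1+\mu(\tau))V$. By \eqref{pm} this means that
\[
\sum\Big(2\langle y_{ab},y_{ba}\rangle+\mu(\tau)\big(|y_{ab}|^2+|y_{ba}|^2\big)\Big)\geq0 .
\]

Multiply by $c(\tau)$ and sum over $\tau$. By \eqref{switch}, \eqref{finsler} and \eqref{energy},
\[
0\leq\osum_\gamma m(\gamma)Q_\gamma\big((y(\gamma_i,\gamma))_i\big)\leq C\|Df\|^2-\eta\langle Df,f\rangle .
\]
So the spectrum of $D$ lies in $\{0\}\cup[\eta/C,\infty)$. Since $X$ and its links of positive dimension are connected, any two $n$-simplices are joined by a gallery. By \eqref{energy}, the kernel of $D$ therefore consists of constant maps, whose values are invariant vectors.

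If $\rho$ has no non-zero invariant vector, it follows that $\langle Df,f\rangle\geq(\eta/C)\|f\|^2$ for all $f$. By \eqref{energy} and Lemma \ref{almost} with $j=n$, the representation $\rho$ then has no almost invariant vectors.
\end{proof}

\subsection{Comparison with earlier criteria}\label{comparison}
For $\sigma\in X(k)$ put $S_\sigma=\sum_{\tau}\big(\lambda_\tau-\frac k{k+1}\big)$, where $\tau$ runs over the $(k-1)$-faces of $\sigma$. With $c\equiv1$ and $\mu(\tau)=1-\lambda_\tau$ we have
\begin{equation}\label{cone}
Q_\gamma(y)=\Big(\sum_iy_i\Big)^2-\sum_iS_{\gamma_i}y_i^2 .
\end{equation}

\begin{proposition}
A triangle satisfying \eqref{old} has angle sum greater than $\pi$.
\end{proposition}
\begin{proof}
Consider the form $\sum_iS_{\gamma_i}y_i^2$ on the plane $\sum_iy_i=0$. The second inequality in \eqref{old} says that its determinant is positive, and the first that its trace is positive. So the form \eqref{cone} is negative definite on this plane.

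Suppose that $\sum_i\theta_{v_i}\leq\pi$. Take a Euclidean triangle with angles $\alpha_i\geq\theta_{v_i}$, numbered so that $\alpha_0\geq\alpha_1\geq\alpha_2$. Let $y_i\in\R^2$ be the opposite sides, oriented cyclically, with lengths $a_0\geq a_1\geq a_2$. Then $\sum_iy_i=0$ and $\langle y_{i+1},y_{i+2}\rangle=-a_{i+1}a_{i+2}\cos\alpha_i$, so
\[
0>Q_\gamma(y)\geq\sum_i\cos\alpha_i\,(a_{i+1}-a_{i+2})^2 .
\]
But the last sum is non-negative, because $\cos\alpha_2>0$, $\cos\alpha_1>\max(0,-\cos\alpha_0)$ and $a_0-a_2\geq a_1-a_2\geq0$.
\end{proof}

\begin{remark}
The criterion of \cite[Theorem 3.4]{O1} on $(k+1)$-simplices is the case $c\equiv\ell\equiv1$ of Theorem \ref{vanish}. Suppose that one $S_{\gamma_i}$ is negative and the others are positive. That criterion then requires $\sum_i1/S_{\gamma_i}<0$. Taking the determinant of \eqref{cone} shows that Theorem \ref{E} with $c\equiv1$ requires only $\sum_i1/S_{\gamma_i}<1$.
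\end{remark}

\begin{remark}
In the setting of the partite criterion, pass to the finite index subgroup preserving colours. Increase the numbers $\mu_{ij}$, which we take to be non-negative as in \cite{K,O3}, slightly so that they are positive. The matrix $(\mu_{ij})$ with zero diagonal has a positive Perron eigenvector $w$ with eigenvalue $t<1$. If $\tau$ misses the colours $i$ and $j$, put $c(\tau)=w_iw_j$ and $\mu(\tau)=\mu_{ij}$. Then
\[
y^{\mathsf T}B_\gamma y\leq Q_\gamma(y)=\Big(\sum_iw_iy_i\Big)^2-(1-t)\sum_iw_i^2y_i^2,
\]
so Theorem \ref{E} applies with $k=n-1$.
\end{remark}

\section{A criterion via nonlinear spectral gaps}\label{cat}
Let $Y$ be a complete CAT(0) space. For $p\in Y$, let $T_pY$ be the Euclidean cone over the space of directions at $p$. For $\xi,\xi'\in T_pY$ write $|\xi|$ for the distance to the cone point and $\langle\xi,\xi'\rangle=|\xi||\xi'|\cos\angle(\xi,\xi')$, so that $d(\xi,\xi')^2=|\xi|^2+|\xi'|^2-2\langle\xi,\xi'\rangle$. Let $\log_pq\in T_pY$ be the vector of length $d(p,q)$ pointing towards $q$.

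We use the following standard facts from \cite[Chapters II.1--II.3]{BH}.
\begin{enumerate}
\item The angles of a triangle are at most those of its Euclidean comparison triangle.
\item If $p_t$ is a unit speed geodesic issuing from $p$ in the direction $z$, then $d(p_t,q)^2=d(p,q)^2-2t\langle\log_pq,z\rangle+o(t)$.
\item $d(p,q)^2+d(p',q')^2\leq d(p',q)^2+d(p,q')^2+d(p,p')^2+d(q,q')^2$ for any four points.
\item A group of isometries preserving a non-empty bounded closed convex set fixes a point of that set.
\end{enumerate}

\begin{definition}[\cite{W,IN}]
The number $\lambda_v(Y)$ is the largest $\lambda\leq2$ such that
\[
\sum_{ab\in X_v(1)}m(abv)\,d(\psi(a),\psi(b))^2\geq\lambda\inf_{\xi\in T_pY}\sum_am(av)\,d(\psi(a),\xi)^2
\]
for all $p\in Y$ and all maps $\psi:X_v(0)\to T_pY$.
\end{definition}

Since $X_v$ is finite and connected, $\lambda_v(Y)>0$. Put
\[
\beta(\psi)=\max\Big(0,\ \sup_{|z|=1}\frac1{m(v)}\sum_am(av)\langle\psi(a),z\rangle\Big).
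\]
Minimizing along rays shows that the infimum in the definition is $\sum_am(av)|\psi(a)|^2-m(v)\beta(\psi)^2$. So for $1-\lambda_v(Y)\leq\mu\leq1$, inequality \eqref{link} holds for maps to $T_pY$, with $\beta(\psi)$ in place of $|\bar\psi|$.

\begin{proof}[Proof of Theorem \ref{C}]
Choose invariant $\vartheta_v\in(0,\pi)$ with $\cos\vartheta_v\geq1-\lambda_v(Y)$ and with sum greater than $\pi$ on each triangle. Define $\mu,c,\ell$ by \eqref{choice}. Lemma \ref{identity} is purely algebraic, so by cocompactness there is $\eta>0$ such that $Q_\gamma(y)\leq-\eta\sum_i\ell(\gamma_i)y_i^2$ whenever $\sum_i\ell(\gamma_i)y_i=0$.

For an equivariant map $f:X(0)\to Y$ put
\[
E(f)=\osum_{uv\in X(1)}\frac{m(uv)}{\ell(uv)}d(f(u),f(v))^2,\qquad \psi_v(a)=\frac{\log_{f(v)}f(a)}{\ell(av)} .
\]
For a triangle $\gamma=(v_0,v_1,v_2)$, take a comparison triangle $x_0,x_1,x_2\in\R^2$ for its image, and let $y^\gamma_i=(x_{i+2}-x_{i+1})/\ell(\gamma_i)$. Then $\sum_i\ell(\gamma_i)y_i^\gamma=0$. The vectors $\psi_{v_i}(v_{i+1})$ and $\psi_{v_i}(v_{i+2})$ have lengths $|y^\gamma_{i+2}|$ and $|y^\gamma_{i+1}|$. By fact 1, their inner product is at least $-\langle y^\gamma_{i+1},y^\gamma_{i+2}\rangle$. Summing \eqref{link} with the weights $c(v)$ therefore gives
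\[
-2\osum_vc(v)m(v)\beta(\psi_v)^2\leq\osum_\gamma m(\gamma)Q_\gamma(y^\gamma)\leq-\eta E(f).
\]
Thus there is a constant $C$, independent of $f$, such that
\begin{equation}\label{grad}
E(f)\leq C\max_v\beta(\psi_v)^2 .
\end{equation}

The equivariant maps form a complete metric space under $d(f,f')=\max_vd(f(v),f'(v))$. It is non-empty because the compact groups $\Gamma_v$ have fixed points. The function $\sqrt E$ is continuous and non-negative. By Ekeland's variational principle \cite{Ek}, for every $s>0$ there is $f$ with $\sqrt{E(f')}\geq\sqrt{E(f)}-s\,d(f,f')$ for all $f'$. Hence
\begin{equation}\label{ekeland}
E(f')\geq E(f)-2s\sqrt{E(f)}\,d(f,f').
\end{equation}

Fix a vertex $v$ and a unit speed geodesic $p_t$ issuing from $f(v)$ in a direction $z$. The function
\[
E_v(p)=\sum_a\frac{m(av)}{\ell(av)}d(p,f(a))^2
\]
is continuous, convex and $\Gamma_v$-invariant. By fact 4, the set of points $q$ with $d(q,f(v))\leq t$ and $E_v(q)\leq E_v(p_t)$ contains a $\Gamma_v$-fixed point $q_t$. Define $f_t(gv)=gq_t$, and let $f_t=f$ off the orbit of $v$. Then $d(f,f_t)\leq t$.

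By fact 3, the change in the squared length of an edge from $f$ to $f_t$ is at most $2t^2$ plus the sum of the two changes obtained by moving one endpoint only. So \eqref{switch} and fact 2 give
\[
E(f_t)-E(f)\leq\frac{E_v(q_t)-E_v(f(v))}{|\Gamma_v|}+O(t^2)\leq-\frac{2t}{|\Gamma_v|}\sum_am(av)\langle\psi_v(a),z\rangle+o(t).
\]
Comparing with \eqref{ekeland} yields $m(v)\beta(\psi_v)\leq s|\Gamma_v|\sqrt{E(f)}$ for every $v$. For small $s$, \eqref{grad} now forces $E(f)=0$. Then $f$ is constant, and its value is fixed by $\Gamma$.
\end{proof}

\section{Examples}
In the first three subsections, colours are taken in $\Z/3$.

\subsection{Making a complex non-positively curved}
The following construction removes short cycles from links while essentially keeping their spectral gaps. It uses the point--line incidence graph over a finite field, which also underlies the Heisenberg group estimates in \cite{EJ}.

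\begin{lemma}\label{thick}
Let $K$ be a finite partite $2$-dimensional complex and let $0<\eta<1$. There are a finite partite $2$-dimensional complex $K'$ and a colour-preserving simplicial map $\kappa:K'\to K$, onto on triangles, such that:
\begin{enumerate}
\item $\min(\lambda_{\kappa(z)},1-\eta)\leq\lambda_z\leq\lambda_{\kappa(z)}$ for every vertex $z$ of $K'$;
\item the universal cover of $K'$ is contractible, and $\pi_1(K')$ is infinite;
\item if $H^1(K;\R)\neq0$, then $\pi_1(K')$ maps onto $\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q$ be a large prime and $N=\lfloor q/|K(0)|\rfloor$. Choose $A\subset\F_q$ and a map $\kappa:A\to K(0)$ all of whose fibres have size $N$. Take $A\times\F_q^2$ as vertex set, and put $\kappa(a,s,t)=\kappa(a)$. If $\kappa(a)$ has colour $i$ and $\kappa(a')$ has colour $i+1$, join $(a,s,t)$ to $(a',s',t')$ when
\[
\kappa(a)\kappa(a')\in K(1)\qquad\text{and}\qquad t+s'=aa' .
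\]
Fill in each $3$-cycle which maps onto a triangle of $K$, and let $K'$ be a connected component of the result. Every edge or triangle of $K$ at $\kappa(z)$ lifts to one at $z$. In particular $K'$ is pure and maps onto $K$.

Let $z=(a,s,t)$ have colour $i$. Its neighbours of colour $i+1$ are parametrized by pairs $(a',t')$, and those of colour $i+2$ by pairs $(a'',s'')$, where $\kappa(a')$ and $\kappa(a'')$ lie in $K_{\kappa(z)}$. Two of them are adjacent in the link exactly when $\kappa(a')\kappa(a'')$ is an edge of $K_{\kappa(z)}$ and $t'+s''=a'a''$. Degrees in the link are $N$ times those in $K_{\kappa(z)}$.

Decompose functions on the link by characters of the second coordinate. On functions independent of that coordinate, the random walk has the eigenvalues of the walk on $K_{\kappa(z)}$, together with zeros. For a non-trivial character $\chi$, the block of the adjacency operator between the two sides has entry $\chi(a'a'')$ if $\kappa(a')\kappa(a'')$ is an edge of $K_{\kappa(z)}$, and $0$ otherwise. This block is a sum of at most $|K(2)|$ submatrices of the matrix $(\chi(xy))_{x,y\in\F_q}$, which has norm $\sqrt q$. So the remaining eigenvalues of the walk have modulus at most $|K(2)|\sqrt q/N$, which is less than $\eta$ for large $q$. This proves that the links are connected and that 1 holds.

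The links are bipartite. A closed walk of length $4$ in a link gives $(a_1'-a_2')(a_1''-a_2'')=0$, and then two opposite vertices of the walk coincide. So the links have girth at least $6$. With equilateral triangles, the universal cover is therefore CAT(0) \cite[Chapter II.5]{BH}, and hence contractible. If $\pi_1(K')$ were finite, it would fix a point of the cover and so be trivial. Then $K'$ would have Euler characteristic $1$. But every edge lies in at least $N\geq3$ triangles, so the Euler characteristic is at least the number of vertices. This proves 2.

For 3, take a real cocycle on $K$ and a closed edge path on which it has non-zero sum. Lift the path repeatedly to $K'$. Since $K'$ is finite, some positive power of the path has a closed lift. So the pulled back cocycle is not exact.
\end{proof}

\subsection{Euclidean triangles}
\begin{proof}[Proof of Theorem \ref{B}]
After a small perturbation we may assume that all $\alpha_i<\frac\pi2$. For a large prime $p$, choose sets $T_0,T_1,T_2\subset\F_p$ with densities $w_i=|T_i|/p$ such that, as $p\to\infty$,
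\[
w_i\to\frac{\tan\alpha_i}{1+\tan\alpha_i},\qquad \max_{\chi\neq1}\Big|\sum_{x\in T_i}\chi(x)\Big|=o(p),
\]
where $\chi$ runs over additive characters. Random sets have these properties, by Hoeffding's inequality and a union bound over $\chi$.

Define a complex $K$ on the vertex set $\Z/3\times\F_p^2$ as follows. Join every $(i,s,t)$ to every $(i+1,s',t')$, and give this edge the label $\mathbf 1_{T_{i+2}}(t+s')\in\{0,1\}$. Fill in the $3$-cycles whose labels add up to $1$. Consider the cochain whose value is $3x-1$ on an edge with label $x$ directed from colour $i$ to colour $i+1$. It is a cocycle. It is not exact, because there is a $3$-cycle with all labels $0$. So $H^1(K;\R)\neq0$.

We compute the link of $(0,s,t)$; the other colours are symmetric. Its two sides consist of the vertices $(1,s',t')$ and $(2,s'',t'')$. Put
\[
x_2=\mathbf 1_{T_2}(t+s'),\qquad x_0=\mathbf 1_{T_0}(t'+s''),\qquad x_1=\mathbf 1_{T_1}(t''+s).
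\]
The adjacency matrix between the sides is
\[
\mathbf 1_{\{x_1+x_2=1\}}+e(s',t'')\,\mathbf 1_{T_0}(t'+s''),\qquad\text{where } e=\mathbf 1_{\{x_1+x_2=0\}}-\mathbf 1_{\{x_1+x_2=1\}} .
\]
The degree of a vertex depends only on its side and on its label, which is $x_2$ on the first side and $x_1$ on the second. All degrees are bounded below by a positive constant times $p^2$.

Let $W$ be the space of functions which depend only on $s'$ on the first side and only on $t''$ on the second. It is invariant under the random walk. Its orthogonal complement consists of the functions with zero sums in $t'$ and in $s''$ respectively. On this complement the first term of the adjacency matrix vanishes. The second term is the tensor product of $e$, which has norm at most $p$, with an operator of norm $o(p)$. So the eigenvalues of the walk on $W^\perp$ are $o(1)$.

The walk maps $W$ into the $4$-dimensional space of functions of the side and the label. Let $P_i$ be the proportion of edges of the link with $x_i=1$. Then $P_0+P_1+P_2=1$, and $P_i$ is proportional to $w_i/(1-w_i)$. On the $4$-dimensional space we see the walk on a path with successive edge weights $P_2,P_0,P_1$. Its eigenvalues are $\pm1$ and $\pm\cos\theta_0$, where $\theta_0\in(0,\frac\pi2)$ is found by taking the determinant:
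\[
\cos^2\theta_0=\frac{P_1P_2}{(P_0+P_1)(P_0+P_2)}=\frac{P_1P_2}{P_0+P_1P_2}.
\]
So for large $p$ all links are connected, and each vertex of colour $i$ has the angle $\theta_i$ given by
\[
\tan\theta_i=\frac{P_i}{\sqrt{P_0P_1P_2}} .
\]

Three acute angles have sum $\pi$ if and only if the sum of their tangents equals the product of their tangents. Hence $\theta_0+\theta_1+\theta_2=\pi$. As $p\to\infty$ we have $P_i\to\tan\alpha_i/\sum_j\tan\alpha_j$, so the same identity for the $\alpha_i$ gives $\theta_i\to\alpha_i$.

Finally, apply Lemma \ref{thick} with $\eta<\min_i\cos\theta_i$. This leaves the angles unchanged. Take $X$ to be the universal cover of $K'$, with the action of $\pi_1(K')$.
\end{proof}

\subsection{An action not covered by the earlier criteria}\label{newexample}
Let $K$ be the barycentric subdivision of the boundary of a pyramid over a pentagon, coloured by dimension. Its links are cycles, and its triangles have the angles
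\[
\Big(\frac\pi5,\frac\pi2,\frac\pi3\Big),\qquad\Big(\frac\pi3,\frac\pi2,\frac\pi3\Big),\qquad\Big(\frac\pi3,\frac\pi2,\frac\pi5\Big).
\]
All the sums are at least $31\pi/30$. Apply Lemma \ref{thick} with small $\eta$. Only the right angles can change, and they decrease by an arbitrarily small amount. By Theorem \ref{A}, the infinite group $\pi_1(K')$ has property (T). The earlier criteria of the introduction do not apply to its action on the universal cover:
\begin{enumerate}
\item Some edges have $\lambda_u+\lambda_v=\frac32-\cos\frac\pi5<1$, so \.Zuk's condition fails.
\item For triangles of the first kind, the quadratic expression in \eqref{old} tends to $-0.118\ldots$ as $\eta\to0$.
\item The worst angles of the three colours add up to at most $\frac\pi5+\frac\pi2+\frac\pi5<\pi$.
\item As the action is free, the reduced cosine in \cite[Theorem 2]{O1} is the supremum of $\sum_{ab}\langle\phi(a),\phi(b)\rangle/\sum_{ab}|\phi(a)||\phi(b)|$ over all $\phi$ of mean zero on the link. It equals $1$: take $\phi$ positive at both ends of an edge, negative at a vertex adjacent to neither end, and zero elsewhere.
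\end{enumerate}

\subsection{Higher dimensions}
The manifold used here is the infinite cyclic cover of K\"uhnel's triangulation of a sphere bundle over the circle \cite{Ku}.

\begin{proof}[Proof of Theorem \ref{D}]
Let $P$ be the complex on $\Z$ whose maximal simplices are the sets $\{i,\dots,i+n+1\}$. It is a bi-infinite chain of $(n+1)$-simplices, each glued to the next along a facet. Its boundary $X$ is a triangulation of $\R\times S^{n-1}$, whose $n$-simplices are the translates of
\[
\gamma^{(j)}=\{0,\dots,n+1\}\setminus\{j\},\qquad1\leq j\leq n .
\]
The group $\Gamma=2\Z$ acts freely and preserves orientation. The closed orientable manifold $X/\Gamma$ has a connected infinite cyclic cover, so its first Betti number is positive. By Poincar\'e duality, so is its Betti number in degree $n-1$. This proves the assertion on cohomology.

Let $\tau$ be an $(n-2)$-simplex and let $s=\max\tau-\min\tau$. It lies in $n+2-s$ consecutive maximal simplices of $P$. So its link in $P$ is a polygon triangulated by $n+2-s$ triangles without interior vertices, and its link in $X$ is a cycle of length $n+4-s$. With $g=\cos\frac{2\pi}5=0.309\ldots$, we get
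\[
\begin{array}{c|cccc}
s&n+1&n&n-1&n-2\\\hline
1-\lambda_\tau&-\frac12&0&g&\frac12
\end{array}
\]

Let $A(y)$ be the quadratic form of the cosine matrix of $\gamma^{(j)}$, with variables indexed by the vertices. Put $I=\{1,\dots,n\}\setminus\{j\}$ and $\Sigma=\sum_{b\in I}y_b$. Removing two vertices of $I$ leaves $s=n+1$. So the restriction of $A$ to $y_0=y_{n+1}=0$ is the positive definite form $\frac12\sum_{b\in I}y_b^2+\frac12\Sigma^2$. It remains to bound $A(y)$ below by a positive multiple of $y_0^2+y_{n+1}^2$. We use the inequality $\frac12u^2-uv\geq-\frac12v^2$.

If $2\leq j\leq n-1$, the only other non-zero off-diagonal entries belong to the pairs $\{0,n+1\}$, $\{0,1\}$ and $\{n,n+1\}$. The first is $-g$, and each of the other two is $-g$ or $-\frac12$. Hence
\begin{align*}
A(y)&\geq\tfrac12y_1^2+\tfrac12y_n^2+y_0^2+y_{n+1}^2-2g|y_0y_{n+1}|-|y_0y_1|-|y_ny_{n+1}|\\
&\geq(\tfrac12-g)(y_0^2+y_{n+1}^2).
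\end{align*}
If $j=1$, the table gives
\begin{align*}
A(y)={}&\tfrac12\sum_{b\in I}y_b^2+\tfrac12\Sigma^2+y_0^2+y_{n+1}^2-y_0y_{n+1}-2g\,y_0\Sigma-(1-2g)y_0y_2-2g\,y_ny_{n+1}\\
\geq{}&\Big(\tfrac12-2g^2-\tfrac12(1-2g)^2\Big)y_0^2+\Big(\tfrac12-2g^2\Big)y_{n+1}^2 ,
\end{align*}
where we used that $2\neq n$. Both coefficients exceed $0.2$. The case $j=n$ follows by reflection.
\end{proof}

\end{document}
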